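\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{g}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
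\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{extension}[theorem]{Extension}

\title{Unitary designs from a single Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60B15, 81P68}
\keywords{Unitary Design, Spectral Gap, Thermalisation, Wigner Matrix}

\begin{document}

\begin{abstract}
We prove that the evolution under one frozen $N\times N$ random Hamiltonian $W$, interrupted at random times by one fixed unitary, converges to the Haar measure at an inverse polylogarithmic rate, uniformly over all irreducible representations of $PU(N)$. The same holds if $W$ is driven by white noise through one fixed observable, a model proposed by Banchi, Burgarth and Kastoryano. Here $W$ may be a complex Wigner matrix or a sum of polynomially many random Pauli strings on $n$ qubits, and the control may act on a single qubit. We obtain unitary $k$-designs with relative error, for every $k$, after $\cO(kn^2)$ kicks, and linear growth of circuit complexity up to exponential times. The proof lifts the thermalisation effect of Cipolloni, Erd\H{o}s and Schr\"oder from traces to operator norms of tensor products.
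\end{abstract}

\maketitle

\section{Introduction}

A large random matrix $W$ is the standard model of a chaotic quantum Hamiltonian, and a Haar distributed unitary is the standard model of chaotic dynamics. The two models do not match, since $e^{-\ii tW}$ conserves energy for all $t$. In this paper we ask how little has to be added to $W$ to reconcile them, and how long one then has to wait.

We freeze $W$ and allow a single control. In the \emph{kicked model} a fixed unitary $K$ is applied after independent waiting times $t_j$, uniform on $[0,T]$,
\begin{equation}\label{kick}
U_m:=Ke^{-\ii t_mW}\cdots Ke^{-\ii t_2W}Ke^{-\ii t_1W}.
\end{equation}
In the \emph{white noise model} a fixed observable $A$ is coupled, in the Stratonovich sense, to one real Brownian motion,
\begin{equation}\label{noise}
\dif\cU_t=-\ii W\cU_t\,\dif t-\ii A\,\cU_t\circ\dif\beta_t,\qquad \cU_0=I.
\end{equation}
For $N=2^n$ one should think of $K$ and $A$ as acting on one of $n$ qubits. Our main result, Theorem~\ref{main}, states that for a typical $W$ and $T\sim\log N$,
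\begin{equation}\label{intro}
\norm{\EE\,\pi(U_m)}\le 2e^{-cm/\log N},\qquad \norm{\EE\,\pi(\cU_t)}\le 2e^{-ct/(\log N)^3}
\end{equation}
for \emph{every} non-trivial irreducible representation $\pi$ of $PU(N)$. The expectation is over the driving only.

The problem has two sources, which we now describe. The first is quantum control. Banchi, Burgarth and Kastoryano~\cite{BBK} showed that~\eqref{noise} converges to a unitary $k$-design, i.e.\ reproduces the first $k$ Haar moments, whenever the pair $(W,A)$ is controllable. They identified the mixing time as the central question. For a particular chain, in a limit solvable by Bethe ansatz, they found a spectral gap independent of $k$. They argued by mean-field theory that this may be typical, and gave examples where it fails. A related convergence theorem for globally controlled systems, with an asymptotic rate, appeared recently in~\cite{SMS}. The second bound in~\eqref{intro} confirms the mean-field prediction for random $W$ up to a factor $(\log N)^3$.

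The second source is the search for designs that need few resources. Random circuits form designs efficiently~\cite{BHH}, and Baer and Haah~\cite{BH} proved that their gap is bounded below uniformly in $n$ and $k$; see also~\cite{DF}. Efficient Hamiltonian constructions~\cite{Nak,Ono,Cui} likewise draw new couplings throughout the system for each sample. Several recent papers instead fix the Hamiltonians and randomise the evolution times. They use three Hamiltonians~\cite{ZZS}, two Hamiltonians and a random Pauli operator~\cite{SZ}, and finally one Hamiltonian with kicks as in~\eqref{kick}, see~\cite{Nan,YW}. These protocols consist of a few evolution segments and are analysed mainly through the frame potential. With boundedly many segments, however, the waiting times must be exponential in $n$ (Proposition~\ref{lower}). We are not aware of an earlier proof that~\eqref{kick} or~\eqref{noise} forms a design in time polynomial in $n$.

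Theorem~\ref{main} goes beyond these results in four respects. First, the time needed is polynomial in $n$. Second, all $k$ are covered at once and the time is linear in $k$, which is essentially optimal. Third, the designs have relative error. Fourth, $W$ can be a sum of polynomially many Pauli strings, so the whole evolution can be simulated efficiently.

The mechanism comes from the work of Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CES}. They discovered that Heisenberg evolutions $K(t):=e^{\ii tW}Ke^{-\ii tW}$ under one and the same Wigner matrix become asymptotically free at well separated times, so that waiting can replace independence; see also~\cite{PS}. The kicked propagator is a product of such evolutions,
\[
U_m=e^{-\ii\tau_mW}K(\tau_m)\cdots K(\tau_1),\qquad \tau_j:=t_1+\dots+t_j,
\]
and so it should behave like a product of independent Haar conjugates of $K$. Freeness concerns normalised traces and cannot detect one slowly decaying mode, so it does not imply a gap. We therefore prove in Theorem~\ref{therm} that time averages of \emph{tensor products} of evolved observables are close to Haar averages in \emph{operator norm}. For the GUE this follows from the matrix concentration inequality of Huang and Tropp~\cite{HT}, because the decay found in~\cite{CES} makes its variance proxy small. For general $W$ we adapt the universality method of Brailovskaya and van Handel~\cite{BvH}.

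Theorem~\ref{therm} produces an approximate $4$-design. We then show that such a design controls the second and fourth moments of a conjugated generator in every representation, in terms of the Casimir eigenvalue. The use of the Casimir operator to bound gaps is due to Haah, Liu and Tan~\cite{HLT}, and gaps uniform in the representation were obtained for Pauli rotations in~\cite{BH}. Our last step is in the same spirit.

We do not claim that the powers of $\log N$ are optimal, and we consider only the complex Hermitian symmetry class. The Hamiltonians in Theorem~\ref{main} are not spatially local. Fixed local Hamiltonians, a case raised in~\cite{HHY}, are treated only through one driven example in Extension~\ref{local}.

\subsection*{Notation and conventions}
For $N\times N$ matrices we write $\braket{B}:=N^{-1}\Tr B$, $\mathring B:=B-\braket{B}$ and $B(t):=e^{\ii tW}Be^{-\ii tW}$, and $\overline B$ is the entrywise conjugate. The operator norm is $\norm{\cdot}$, the Schatten norms are $\norm{\cdot}_q$, and $\tr$ is the normalised trace on a representation space. We use $\E,\Prob$ for the randomness of $W$ and $\EE,\PP$ for that of the driving. An event has \emph{very high probability} if it fails with probability at most $N^{-D}$ for every fixed $D$ and large $N$. Throughout, $N$ is large and $G$ is a GUE matrix with $\E\abs{G_{ab}}^2=1/N$.

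Representations are finite dimensional unitary representations of $U(N)$ that are trivial on scalars. For Hermitian $X$ we define $X_\pi$ by $\pi(e^{\ii sX})=e^{\ii sX_\pi}$, and extend $X\mapsto X_\pi$ complex linearly. Note that $X_\pi=\mathring X_\pi$. We set
\[
\pi_k(U):=U^{\otimes k}\otimes\overline U^{\otimes k},\qquad \Pi_k:=\int\pi_k(V)\,\dif V,
\]
where $\dif V$ is the Haar measure. Thus $\Pi_k$ projects onto the invariant vectors. Its rank is at most $k!$, and $\pi_k$ is contained in $\pi_{k+1}$.

\section{Main results}

We consider sums of small independent matrices with the covariance of the GUE.

\begin{assumption}\label{ass}
Let $R:=(\log N)^{-7}$. We assume that $W=W_0+W'$ is a sum of two Hermitian matrices, where $\norm{W'}\le R$ with very high probability and $W_0=\sum_iZ_i$ is a finite sum of independent centred Hermitian matrices with
\[
\norm{Z_i}\le R\quad\text{almost surely},\qquad \E\,W_0\otimes W_0=\E\,G\otimes G.
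\]
\end{assumption}

\begin{example}\label{ex}
The following ensembles satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item[(i)] \emph{Complex Wigner matrices.} The entries above the diagonal are independent copies of $N^{-1/2}\chi$ with $\E\chi=\E\chi^2=0$ and $\E\abs\chi^2=1$. The diagonal entries are independent copies of $N^{-1/2}\chi_{\mathrm d}$, and $\chi,\chi_{\mathrm d}$ have all moments. To obtain $W_0$, truncate $\chi$ at $N^{1/4}$, restore its mean and covariance by an affine map, and replace the diagonal by independent signs $\pm N^{-1/2}$.
\item[(ii)] \emph{Random Pauli sums}~\cite{CDBBT}. Here $N=2^n$ and $W=M^{-1/2}\sum_{i\le M}\pm\sigma_i$, with independent signs, independent uniform Pauli strings $\sigma_i$, and $M\ge n^{14}$.
\end{enumerate}
\end{example}

\begin{definition}\label{def}
For a random unitary $U$ let
\[
\gap(U):=\sup_\pi\norm{\EE\,\pi(U)},
\]
with the supremum over all non-trivial irreducible representations. We call $U$ an \emph{$\epsilon$-approximate $k$-design} if the channel $\Phi(X):=\EE\,U^{\otimes k}X(U^*)^{\otimes k}$ satisfies $(1-\epsilon)\Phi_{\mathrm{Haar}}\le\Phi\le(1+\epsilon)\Phi_{\mathrm{Haar}}$ in the completely positive order.
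\end{definition}

Decomposing $\pi_k$ into irreducibles gives $\norm{\EE\,\pi_k(U)-\Pi_k}\le\gap(U)$ for all $k$.

\begin{theorem}\label{main}
For any $\kappa\in(0,1)$ and $D>0$ there are $c,C>0$ such that the following holds for any $W$ satisfying Assumption~\ref{ass}.
\begin{enumerate}
\item[(i)] Let $K$ be a deterministic unitary with $\abs{\braket K}\le1-\kappa$. With $\Prob$-probability at least $1-N^{-D}$, for all $T\ge C\log N$ and $m\ge1$,
\begin{equation}\label{main1}
\gap(U_m)\le2\exp\Bigl(-\frac{cm}{\log N}\Bigr).
\end{equation}
\item[(ii)] Let $A$ be a deterministic Hermitian matrix with $\norm A\le1$, $\braket A=0$ and $\braket{A^2}\ge\kappa$. With $\Prob$-probability at least $1-N^{-D}$, for all $t\ge0$,
\begin{equation}\label{main2}
\gap(\cU_t)\le2\exp\Bigl(-\frac{ct}{(\log N)^3}\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

A Pauli matrix on one qubit is an admissible choice for both $K$ and $A$.

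\begin{remark}\label{rem}
By It\^o's formula,
\begin{equation}\label{liou}
\EE\,\pi(\cU_t)=e^{t\cL_\pi},\qquad \cL_\pi:=-\ii W_\pi-\tfrac12A_\pi^2 .
\end{equation}
For $\pi=\pi_k$ this is the Liouvillian of~\cite{BBK}. Let $\lambda_k$ be its spectral gap on the range of $1-\Pi_k$. Then
\[
c(\log N)^{-3}\le\lambda_k\le\lambda_1\le2\qquad\text{for all }k.
\]
The lower bound follows from~\eqref{main2}. The upper bound holds because $\Re\tr\cL_\pi\ge-2$ in the adjoint representation, by~\eqref{haar2} below.
\end{remark}

\subsection{Designs and growth of complexity}
In the two corollaries $W$ is fixed in the event of Theorem~\ref{main}.

\begin{corollary}\label{design}
For all $k\ge1$ and $\epsilon\in(0,1)$, the unitaries $U_m$ and $\cU_t$ are $\epsilon$-approximate $k$-designs as soon as
\[
m\ge C\log N\Bigl(k\log N+\log\frac1\epsilon\Bigr),\qquad t\ge C(\log N)^3\Bigl(k\log N+\log\frac1\epsilon\Bigr).
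\]
\end{corollary}

For $n$ qubits and fixed $\epsilon$ this means $\cO(kn^2)$ kicks and total time $\cO(kn^3)$. For $k\le N$ and $T\sim n$, the next statement shows that the number of kicks is optimal up to a polynomial in $n$. It also shows that $T$ must be a power of $N$ if $m$ is bounded.

\begin{proposition}\label{lower}
Let $\norm W\le3$ and $T\ge1$, let $K$ be any unitary, and let $U_m'$ be an independent copy of $U_m$. Suppose that the frame potential satisfies $\EE\abs{\Tr U_m^*U_m'}^{2k}\le2\,k!$, as it does for any $1$-approximate $k$-design. Then
\[
m\log(6mT)\ge k\log\frac{N^2}{8k}.
\]
\end{proposition}

For $N=2^n$ let $\mathcal C(U)$ be the least number of two-qubit gates in a circuit, with any number of ancillas, whose compression to the all-zero ancilla state is within $1/4$ of $U$ in operator norm, up to a phase.

\begin{corollary}\label{complexity}
For $m\le4^n$ we have $\PP\bigl(\mathcal C(U_m)\ge cm/n^2\bigr)\ge1-Ce^{-cm/n}$.
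\end{corollary}

In Example~\ref{ex}(ii) with $M=n^{14}$, $T\sim n$ and a one-qubit kick, standard Hamiltonian simulation~\cite{BCCKS} gives $\mathcal C(U_m)\le mn^{\cO(1)}$ in the same range. Up to polynomial factors, this system therefore shows the linear growth for exponentially long times that Brown and Susskind~\cite{BS} predicted for chaotic dynamics.

\subsection{An extension of Theorem~\ref{main}}
The proof uses $W$ only through its norm, its variance and certain time averages. For the following nearest neighbour chain in a global noisy field, the time averages can be estimated by separating frequencies.

\begin{extension}[A local Hamiltonian]\label{local}
Let $h_j,J_j$ be independent and uniform on $[0,1]$, and let
\[
W=\sum_{j=1}^nh_j\sigma^z_j+\sum_{j=1}^{n-1}J_j\sigma_j^z\sigma_{j+1}^z,\qquad A=\sum_{j=1}^n\sigma^x_j .
\]
With $\Prob$-probability at least $1-32/n$ we have $\gap(\cU_t)\le2\exp(-ct/n^{15})$ for all $t\ge0$.
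\end{extension}

\section{Thermalisation in operator norm}

For an operator $B$ on $(\mathbf C^N)^{\otimes2k}$ we define the time average and the Haar average
\[
\cE_T(B):=\frac1T\int_0^T\pi_k(e^{\ii tW})B\,\pi_k(e^{-\ii tW})\,\dif t,\qquad \cE(B):=\int\pi_k(V)B\,\pi_k(V)^*\,\dif V.
\]
The following theorem is the main technical input. It is proved in Section~\ref{sec:therm}.

\begin{theorem}[Thermalisation in operator norm]\label{therm}
For any $k\ge1$ and $\delta,D>0$ there is $C>0$ with the following property. Let $W$ satisfy Assumption~\ref{ass}, and let $B=B_1\otimes\dots\otimes B_{2k}$ with deterministic $\norm{B_j}\le1$. Then
\[
\Prob\Bigl(\sup_{T\ge C\log N}\norm{\cE_T(B)-\cE(B)}>\delta\Bigr)\le N^{-D}.
\]
\end{theorem}

\begin{example}
Let $k=1$ and $B=K\otimes\overline K$ with $K$ a traceless unitary. Then the channel $X\mapsto T^{-1}\int_0^TK(t)XK(t)^*\dif t$ has Hilbert--Schmidt operator norm at most $2\delta$ on traceless matrices. The time evolutions of one unitary thus form a quantum expander, as independent Haar unitaries do~\cite{Has}.
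\end{example}

We also need two simple bounds on $W$, proved in Section~\ref{sec:add}.

\begin{lemma}\label{size}
Under Assumption~\ref{ass}, $\norm W\le3$ and $\braket{\mathring W^2}\ge1/2$ with very high probability.
\end{lemma}

\section{Proof of the main results}

Let $(H_\alpha)_{\alpha\le N^2}$ be a Hilbert--Schmidt orthonormal basis of the Hermitian matrices, one element of which is $N^{-1/2}I$. In a non-trivial irreducible representation $\pi$, the Casimir operator is a scalar,
\[
c_\pi:=\frac1N\sum_\alpha(H_\alpha)_\pi^2 .
\]
In terms of the highest weight $\ell_1\ge\dots\ge\ell_N$ we have $Nc_\pi=\sum_i\ell_i^2+\sum_{i<j}(\ell_i-\ell_j)$. Since $\sum_i\ell_i=0$, we have $\ell_1\ge1$ and $\ell_N\le-1$. The double sum is at least $(N-1)(\ell_1-\ell_N)$. Hence $c_\pi\ge2$, with equality for the adjoint representation. For traceless Hermitian $Y$, Schur's lemma in the adjoint representation gives
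\begin{equation}\label{haar2}
\int(VYV^*)_\pi^2\,\dif V=\frac{N^2}{N^2-1}\braket{Y^2}\,c_\pi .
\end{equation}

The next lemma leads from $\pi_4$ to all representations. Its proof is given in Section~\ref{sec:add}.

\begin{lemma}\label{moments}
Let $U$ be a random unitary with
\begin{equation}\label{4design}
\norm{\EE\,\pi_4(U)-\Pi_4}\le N^{-13}.
\end{equation}
Let $\pi$ be non-trivial and irreducible, let $v$ be a unit vector, and set $u:=\pi(U)v$. Then for every traceless Hermitian $Y$,
\[
\abs*{\EE\norm{Y_\pi u}^2-\braket{Y^2}c_\pi}\le\frac2N\norm Y^2c_\pi,\qquad \EE\norm{Y_\pi^2u}^2\le49\norm Y^4c_\pi^2 .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of~\eqref{main1}]
We work on the event where Lemma~\ref{size} holds and where Theorem~\ref{therm} holds for $k=4$, $B=\pi_4(K)$ and $\delta=\kappa/4$. Put $M_\pi:=\EE\,\pi(U_1)$, so that $\EE\,\pi(U_m)=M_\pi^m$.

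We first establish~\eqref{4design}. On an irreducible component $\pi$ of $\pi_4$, the operator $\cE(\pi_4(K))$ acts as the scalar $\tr\pi(K)$. A non-trivial component is labelled by two partitions $\lambda,\mu$ of the same integer $a\in\{1,\dots,4\}$. It is contained with codimension $\cO(N^{2a-2})$ in the product of Schur functors $S_\lambda(U)\otimes S_\mu(\overline U)$, see~\cite{Koi}. By the Frobenius character formula, $\Tr S_\lambda(K)=b_\lambda N^a(\braket K^a+\cO(1/N))$ uniformly in $K$, with a constant $b_\lambda>0$. Therefore $\tr\pi(K)=\abs{\braket K}^{2a}+\cO(1/N)$. For $T\ge C\log N$ we conclude that
\begin{equation}\label{avgK}
\norm*{\frac2T\int_0^{T/2}\pi_4(K(t))\,\dif t\,(1-\Pi_4)}\le(1-\kappa)^2+\frac\kappa4+\cO\Bigl(\frac1N\Bigr)\le1-\frac\kappa2 .
\end{equation}

Now $U_2=Ke^{-\ii sW}K(t_1)$ with $s:=t_1+t_2$. The event $\{t_1\le T/2\le s\le T\}$ has probability $1/4$. Conditionally on it, $s$ and $t_1$ are independent and $t_1$ is uniform on $[0,T/2]$. So~\eqref{avgK} gives
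\[
\norm{M_{\pi_4}^2(1-\Pi_4)}\le\frac34+\frac14\Bigl(1-\frac\kappa2\Bigr)=1-\frac\kappa8 .
\]
Hence $U_{m_0}$ satisfies~\eqref{4design} for some $m_0\le C\log N$.

Next let $\pi$ be any non-trivial irreducible representation. Since $\pi(K)$ is unitary,
\[
M_\pi^*M_\pi=\psi(TW_\pi/2),\qquad \psi(x):=\frac{\sin^2x}{x^2}.
\]
There is an absolute $c_0>0$ such that, for $0<h\le1\le T/2$ and real $x$,
\[
1-\psi(Tx/2)\ge c_0\min\{1,h^2x^2\}\ge c_0(h^2x^2-h^4x^4).
\]
Let $v$ be a unit vector and $u:=\pi(U_{m_0})v$. We use Jensen's inequality, and then Lemma~\ref{moments} for $Y=\mathring W$ together with Lemma~\ref{size}. This yields
\[
\begin{split}
\norm{M_\pi^{m_0+1}v}^2\le\EE\norm{M_\pi u}^2&\le1-c_0\bigl(h^2\,\EE\norm{W_\pi u}^2-h^4\,\EE\norm{W_\pi^2u}^2\bigr)\\
&\le1-c_0\Bigl(\frac{h^2c_\pi}4-C_1h^4c_\pi^2\Bigr)
\end{split}
\]
with an absolute constant $C_1\ge1$. Choosing $h^2:=1/(8C_1c_\pi)$ we get
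\[
\norm{M_\pi^{m_0+1}}^2\le1-\frac{c_0}{64C_1},
\]
uniformly in $\pi$. As $\norm{M_\pi}\le1$, this proves~\eqref{main1}.
\end{proof}

For the white noise model we isolate a deterministic statement, which will also give Extension~\ref{local}.

\begin{proposition}\label{criterion}
Let $T\ge1$ and $1\le L\le N^{1/4}$. Let $W,A$ be Hermitian with $\norm W,\norm A\le L$, $\braket A=0$ and $\braket{A^2}\ge\kappa$. If
\begin{equation}\label{obs}
\frac1T\int_0^TA(t)_{\pi_4}^2\,\dif t\ge\kappa(1-\Pi_4),
\end{equation}
then $\gap(\cU_t)\le2\exp\bigl(-ct/(L^8T^2\log N)\bigr)$, with $c>0$ depending only on $\kappa$.
\end{proposition}

\begin{proof}
First let $\pi=\pi_4$, so that $\norm{A_\pi}\le8L$. Take a unit vector $v$ with $\Pi_4v=0$ and put $v(t):=e^{t\cL_\pi}v$. By~\eqref{liou},
\[
1-\norm{v(T)}^2=\int_0^T\norm{A_\pi v(t)}^2\dif t .
\]
Duhamel's formula $v(t)=e^{-\ii tW_\pi}v-\frac12\int_0^te^{-\ii(t-s)W_\pi}A_\pi^2v(s)\,\dif s$ shows, for $t\le T$, that
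\[
\norm{A_\pi e^{-\ii tW_\pi}v}\le\norm{A_\pi v(t)}+32L^2\int_0^T\norm{A_\pi v(s)}\,\dif s .
\]
Taking $L^2(0,T)$ norms and using~\eqref{obs}, we find
\[
\kappa T\le(1+32L^2T)^2\bigl(1-\norm{v(T)}^2\bigr).
\]
Thus $\norm{e^{T\cL_\pi}(1-\Pi_4)}\le1-c/(L^4T)$, and $\cU_{t_0}$ satisfies~\eqref{4design} for $t_0:=CL^4T^2\log N$.

Now let $\pi$ be non-trivial and irreducible, and write $\cL=\cL_\pi$. For a unit vector $u$ set $u(s):=e^{s\cL}u$. The semigroup is contractive, so $\norm{u(s)-u}\le s\norm{\cL u}$. Moreover
\[
u(\tau)-u=\tau\cL u+\cL\int_0^\tau(u(s)-u)\,\dif s .
\]
Inserting this into $\norm{u(\tau)}^2=1+2\Re\braket{u,u(\tau)-u}+\norm{u(\tau)-u}^2$ gives
\[
\begin{split}
\norm{u(\tau)}^2&\le1-\tau\norm{A_\pi u}^2+\tau^2\norm{\cL^*u}\norm{\cL u}+\tau^2\norm{\cL u}^2\\
&\le1-\tau\norm{A_\pi u}^2+2\tau^2\bigl(\norm{W_\pi u}+\tfrac12\norm{A_\pi^2u}\bigr)^2 .
\end{split}
\]
We apply this to $u=\pi(\cU_{t_0})v$ with $\norm v=1$. For $\tau\le1$, Jensen's inequality and Lemma~\ref{moments} for $Y=A$ and $Y=\mathring W$ give
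\[
\norm{e^{(t_0+1)\cL}v}^2\le\EE\norm{u(\tau)}^2\le1-\frac\kappa2\tau c_\pi+CL^4\tau^2c_\pi^2 .
\]
With $\tau:=\kappa/(4CL^4c_\pi)$ the right hand side is at most $1-c/L^4$. Iterating proves the claim.
\end{proof}

\begin{proof}[Proof of~\eqref{main2}]
The operator $B:=A_{\pi_4}^2$ is a sum of $64$ tensor products of contractions. By~\eqref{haar2} and $c_\pi\ge2$ we have $\cE(B)\ge2\kappa(1-\Pi_4)$. Applying Theorem~\ref{therm} to each term with $\delta=\kappa/64$ gives $\norm{\cE_T(B)-\cE(B)}\le\kappa$ for $T=C\log N$. Since $\cE_T(B)$ vanishes on the range of $\Pi_4$, this implies~\eqref{obs}. Now use Lemma~\ref{size} and Proposition~\ref{criterion} with $L=3$.
\end{proof}

\subsection{Proof of the corollaries and of the extension}

\begin{proof}[Proof of Corollary~\ref{design}]
By~\cite[Lemma~4]{BHH}, a random unitary $U$ is an $\epsilon$-approximate $k$-design whenever $\norm{\EE\,\pi_k(U)-\Pi_k}\le\epsilon N^{-2k}$. The claim follows from Theorem~\ref{main}.
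\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
With probability at least $(6mT)^{-m}$ we have $\abs{t_j-t_j'}\le1/(6m)$ for all $j$. In that case $\norm{U_m-U_m'}\le1/2$, and so $\abs{\Tr U_m^*U_m'}\ge N/2$. Hence $(N/2)^{2k}(6mT)^{-m}\le2\,k!\le(2k)^k$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{complexity}]
We follow the usual counting argument, cf.~\cite{BHH}. For any contraction $V$,
\[
\EE\abs{\braket{V^*U_m}}^{2k}=\tr\bigl[(V^{\otimes k}\otimes\overline V^{\otimes k})^*\,\EE\,\pi_k(U_m)\bigr]\le\frac{k!}{N^{2k}}+\gap(U_m).
\]
Take $k:=\lfloor c'm/n\rfloor$ with $c'$ so small that $k\le N^2/16$ and $\gap(U_m)\le2\cdot16^{-k}$. Markov's inequality then gives
\[
\PP\bigl(\abs{\braket{V^*U_m}}\ge1/2\bigr)\le3\cdot4^{-k}.
\]
A circuit with at most $L\le4^n$ gates involves at most $n+2L$ qubits. Approximating each gate within $1/(4L)$, we obtain a $1/4$-net of size $e^{CnL}$ for the compressions of all such circuits. If $\mathcal C(U_m)\le L$, then $\abs{\braket{V^*U_m}}\ge1/2$ for some $V$ in the net. A union bound with $L=\lfloor cm/n^2\rfloor$ and small $c$ completes the proof.
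\end{proof}

\begin{proof}[Proof of Extension~\ref{local}]
We have $A(t)=\sum_\omega e^{\ii\omega t}A_\omega$, where
\[
A_\omega=\sigma_j^{s}\,\frac{1+a\sigma^z_{j-1}}2\,\frac{1+b\sigma^z_{j+1}}2,\qquad\omega=2s(h_j+aJ_{j-1}+bJ_j),\qquad s,a,b\in\{\pm\}.
\]
Here $\sigma^\pm=(\sigma^x\pm\ii\sigma^y)/2$, and missing neighbours are omitted at the two ends. There are at most $8n$ frequencies. The difference of any two of them has a density bounded by $1/2$. So with probability at least $1-32/n$ they are $n^{-3}$-separated.

For $\Delta$-separated frequencies, the Montgomery--Vaughan inequality~\cite{MV} states that $\int_0^T\abs{\sum_\omega a_\omega e^{\ii\omega t}}^2\dif t\ge(T-2\pi/\Delta)\sum_\omega\abs{a_\omega}^2$. Applying it to each coordinate with $T=13n^3$, we obtain
\[
\frac1T\int_0^T\norm{A(t)_{\pi_4}v}^2\dif t\ge\frac12\sum_\omega\norm{(A_\omega)_{\pi_4}v}^2\ge c\sum_{j=1}^{n-1}\braket*{v,\sum_{Q\in\mathcal Q_j}Q_{\pi_4}^2v},
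\]
where $\mathcal Q_j:=\{\sigma_j^x,\sigma_j^y,\sigma_{j+1}^x,\sigma_{j+1}^y,\sigma_j^x\sigma_{j+1}^z\}$. In the last step we used that each $Q$ is a combination of at most eight $A_\omega$ with unimodular coefficients.

The set $\mathcal Q_j$ generates the Lie algebra $\mathfrak{su}(4)$ of the qubits $j,j+1$. Hence $\sum_{Q\in\mathcal Q_j}Q_{\pi_4}^2\ge c(1-P_j)$, where $P_j$ projects onto the vectors invariant under this copy of $SU(4)$. The constant is absolute, because the inequality concerns one fixed finite dimensional space. The gap of one dimensional random circuits~\cite{BHH}, at the fixed order $k=4$, states that $\sum_j(1-P_j)\ge c(1-\Pi_4)$ uniformly in $n$. This proves~\eqref{obs} with an absolute $\kappa$, and Proposition~\ref{criterion} applies with $L=2n$.
\end{proof}

\subsection{Proof of the auxiliary lemmas}\label{sec:add}

\begin{proof}[Proof of Lemma~\ref{moments}]
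For $r\in\{2,4\}$ we have $\norm{Y_\pi^{r/2}u}^2=\braket{v,(U^*YU)_\pi^rv}$ and
\[
(U^*YU)_\pi^r=\sum_{\alpha_1,\dots,\alpha_r}\Bigl(\prod_{i=1}^r\Tr YUH_{\alpha_i}U^*\Bigr)(H_{\alpha_1})_\pi\cdots(H_{\alpha_r})_\pi .
\]
Each of the $N^{2r}$ coefficients is a matrix element of $\pi_r(U)$ between vectors of norms $1$ and $\norm Y_2^r\le N^{r/2}\norm Y^r$. Also $\norm{(H_\alpha)_\pi}\le(Nc_\pi)^{1/2}$. By~\eqref{4design}, replacing $U$ by a Haar unitary therefore changes $\EE(U^*YU)_\pi^r$ by at most $N^{3r-13}\norm Y^rc_\pi^{r/2}$ in norm. The first claim now follows from~\eqref{haar2}.

By Schur's lemma the Haar average for $r=4$ is the scalar $\phi(Y):=\tr Y_\pi^4$. It remains to show that $\phi(Y)\le48\norm Y^4c_\pi^2$. The function $\phi$ is convex, homogeneous of degree four and invariant under conjugation. Let $J$ be diagonal with first $\lfloor N/2\rfloor$ entries $1$, last $\lfloor N/2\rfloor$ entries $-1$, and a zero in the middle if $N$ is odd. The extreme points of $\{y\in[-1,1]^N:\sum_iy_i=0\}$ are the permutations of the diagonal of $J$. Hence $\phi(Y)\le\norm Y^4\phi(J)$.

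To bound $\phi(J)$, write $G=N^{-1/2}\sum_\alpha g_\alpha H_\alpha$ with independent standard Gaussians. Wick's formula and the inequality $\abs{\tr XX'XX'}\le\tr X^2X'^2$ for Hermitian $X,X'$ give $\E\phi(G)\le3c_\pi^2$. Take the diagonal matrix of decreasingly ordered eigenvalues of $G$, and average it over $G$ and over permutations within the upper and within the lower half. By the symmetry $G\mapsto-G$ the result is $aJ$ for some $a$. The semicircle law gives $a\to8/(3\pi)>1/2$. Jensen's inequality yields $\phi(J)\le16\,\E\phi(G)\le48c_\pi^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{size}]
Since $\E W_0^2=I$, the moment universality theorem of~\cite{BvH} gives, for integer $q$,
\[
\abs*{(\E\braket{W_0^{2q}})^{1/2q}-(\E\braket{G^{2q}})^{1/2q}}\le C(R^{1/3}q^{2/3}+Rq).
\]
For $q\sim(\log N)^2$ the right hand side vanishes as $N\to\infty$, and $(\E\braket{G^{2q}})^{1/2q}\le2+o(1)$. By Markov's inequality, $\norm{W_0}\le5/2$ with very high probability.

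Next, $S:=\braket{W_0^2}^{1/2}$ is the supremum of $\sum_i\braket{XZ_i}$ over Hermitian $X$ with $\braket{X^2}=1$. The summands are bounded by $R$, each sum has variance $N^{-2}$, and $\E S^2=1$. Talagrand's inequality~\cite{Tal} gives
\[
\Prob\Bigl(\abs{S-\E S}\ge C\sqrt{(N^{-2}+R)x}+CRx\Bigr)\le Ce^{-x},\qquad x\ge1.
\]
Hence $\E S\to1$, and $S=1+o(1)$ with very high probability. Bernstein's inequality similarly gives $\braket{W_0}=o(1)$. Adding $W'$ changes these quantities by at most $R$.
\end{proof}

\section{Proof of the thermalisation theorem}\label{sec:therm}

Constants in this section may depend on $k,\delta,D$. We may assume $\delta<1$, and we make three reductions, adjusting $\delta$ and $D$ each time.

First, by splitting each $B_j$ into its real and imaginary parts, we may assume that the $B_j$ are Hermitian. We rename the last $k$ factors, so that
\[
B=B_1\otimes\dots\otimes B_k\otimes\overline{B}_{k+1}\otimes\dots\otimes\overline{B}_{2k}.
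\]
Second, it suffices to treat a single value $T_0\sim\log N$. Indeed, $\cE(B)$ commutes with $\pi_k(e^{\ii sW})$, so the error is the same on all intervals $[s,s+T_0]$. The error on $[0,T]$ exceeds it by at most $2T_0/T$. We write $T$ for $T_0$ from now on. Third, we may take $W=W_0$, since $W'$ changes $\cE_T(B)$ by at most $4kT\norm{W'}=o(1)$.

Let $d:=N^{2k}$ and $\epsilon:=\delta/e$. Let $p$ be the smallest even integer above $(2k+D+1)\log N$, and define
\[
\Xi(W):=\cE_T(B)-\cE(B),\qquad F(W):=\Tr\Xi(W)^p+d\epsilon^p .
\]
The matrix $\Xi$ is Hermitian and $\norm\Xi\le2$. For $T=C_2p$ with a large constant $C_2$ we will prove
\begin{align}
\E F(G)&\le2d\epsilon^p,\label{S1}\\
\E F(W_0)&\le e\,\E F(G).\label{S2}
\end{align}
Markov's inequality then gives $\Prob(\norm{\Xi(W_0)}>\delta)\le2ed\,e^{-p}\le N^{-D}$, which proves Theorem~\ref{therm}.

\subsection{The Gaussian case}
We use two published results. The first is the case $k=1$ of~\cite[Theorem~2.6]{CES}, applied to $x\mapsto e^{\ii sx}$. For deterministic $\norm X\le1$ and any $\xi>0$, with very high probability,
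\begin{equation}\label{CES}
\braket{Xe^{\ii sG}}=\braket X\frac{J_1(2s)}s+\cO\Bigl(N^\xi\frac{1+s^2}N\Bigr).
\end{equation}
The Bessel factor satisfies $\abs{J_1(2s)/s}\le C(1+\abs s)^{-3/2}$, so it is integrable.

The second is~\cite[Theorem~1.1]{HT}. Let $f$ be a smooth Hermitian matrix valued function on a compact Riemannian submanifold of Euclidean space with Ricci curvature at least $\varrho>0$. Then for even $p$, with respect to the uniform measure,
\begin{equation}\label{HT}
\E\Tr(f-\E f)^p\le\Bigl(\frac{p-1}\varrho\Bigr)^{p/2}\E\Tr\Bigl(\sum_\alpha(\partial_\alpha f)^2\Bigr)^{p/2},
\end{equation}
where the derivatives are taken along an orthonormal frame. For $SU(N)$ with the Hilbert--Schmidt metric, $\varrho=N/2$.

\begin{proof}[Proof of~\eqref{S1}]
Write $G=V^*\Lambda V$, with $\Lambda$ diagonal and $V$ an independent Haar element of $SU(N)$. For fixed $\Lambda$ put
\[
f(V):=\frac1T\int_0^T\pi_k(e^{\ii t\Lambda}V)\,B\,\pi_k(e^{\ii t\Lambda}V)^*\,\dif t .
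\]
Then $\E_Vf=\cE(B)$ by invariance of the Haar measure, and $\pi_k(V)\Xi(G)\pi_k(V)^*=f-\E_Vf$.

Let $\widetilde B_j:=VB_jV^*$. The $j$-th tensor factor of the integrand is $e^{\ii t\Lambda}\widetilde B_je^{-\ii t\Lambda}$, or its conjugate if $j>k$. Differentiating along $s\mapsto e^{\ii sH_\alpha}V$ gives $\partial_\alpha f=\sum_jQ_{\alpha j}$, where the Hermitian matrix $Q_{\alpha j}$ is obtained from $f$ by replacing $\widetilde B_j$ with $\ii[H_\alpha,\widetilde B_j]$. The scalar basis element contributes zero, so we may sum over all $\alpha$. We have $(\partial_\alpha f)^2\le2k\sum_jQ_{\alpha j}^2$.

The sum $\sum_\alpha Q_{\alpha j}^2$ is an average over two times $t,t'$ of a tensor product. All factors except the $j$-th are contractions. With $X:=e^{\ii(t'-t)\Lambda}$, the $j$-th factor has the same norm as
\[
\sum_\alpha[H_\alpha,\widetilde B_j]X[H_\alpha,\widetilde B_j]=2\Tr(\widetilde B_jX)\widetilde B_j-\Tr(\widetilde B_j^2X)-\Tr(X)\widetilde B_j^2,
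\]
where we used $\sum_\alpha H_\alpha MH_\alpha=\Tr M$. Since $\braket{\widetilde B_j^re^{\ii s\Lambda}}=\braket{B_j^re^{\ii sG}}$, we arrive at
\begin{equation}\label{proxy}
\norm[\Big]{\sum_\alpha(\partial_\alpha f)^2}\le16k^2N\,\Theta,\qquad\Theta:=\frac1T\int_{-T}^T\max_{j\le2k,\ 0\le r\le2}\abs{\braket{B_j^re^{\ii sG}}}\,\dif s .
\end{equation}

By~\eqref{CES} we have $\E\Theta\le C/T$. Moreover, $\Theta$ is a $TN^{-1/2}$-Lipschitz function of $G$ in the Hilbert--Schmidt norm. Gaussian concentration therefore gives $(\E\Theta^p)^{1/p}\le C/T+C\sqrt p\,T/N\le C'/T$, with $C'$ independent of $C_2$ for large $N$. Applying~\eqref{HT} for fixed $\Lambda$ and then averaging over $\Lambda$, we obtain
\[
\E\Tr\Xi(G)^p\le d\,\E(32k^2p\,\Theta)^{p/2}\le d\Bigl(\frac{32k^2C'p}T\Bigr)^{p/2}.
\]
For $C_2$ large this is at most $d\epsilon^p$.
\end{proof}

\subsection{Comparison with the Gaussian case}
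We need a version of a trace inequality from~\cite{BvH}, and we include its short proof.

\begin{lemma}\label{holder}
Let $r\ge2$. Let $X_{ij}$, $j\le r$, be random Hermitian matrices with $\norm{X_{ij}}\le\rho$ and $\norm{\sum_i\E X_{ij}^2}\le s^2$ for each $j$. Then for deterministic $Y_j$ and exponents $q_j\in[1,\infty]$ with $\sum_j1/q_j=1$,
\[
\abs[\Big]{\sum_i\E\Tr X_{i1}Y_1\cdots X_{ir}Y_r}\le\rho^{r-2}s^2\prod_j\norm{Y_j}_{q_j}.
\]
\end{lemma}

\begin{proof}
By multilinear complex interpolation of Schatten norms and by cyclicity, it suffices to take $q_r=1$ and all other $q_j=\infty$. By the singular value decomposition we may then take $Y_r=xy^*$ with unit vectors $x,y$. The $i$-th trace is bounded by $\rho^{r-2}\norm{X_{i1}y}\norm{X_{ir}x}\prod_{j<r}\norm{Y_j}$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of~\eqref{S2}]
Abbreviate $\widehat X:=X_{\pi_k}$. This is a sum of $2k$ commuting copies of $X$ or $-\overline X$. Hence, for Hermitian matrices,
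\[
\norm{\widehat X}\le2k\norm X,\qquad \norm[\Big]{\sum_i\E\widehat X_i^2}\le4k^2\norm[\Big]{\sum_i\E X_i^2}.
\]

We first describe the derivatives of $F$. Each of the $p$ factors in $\Tr\Xi^p$ depends on $W$ through two exponentials $e^{\pm\ii t\widehat W}$ with $t\le T$. By Duhamel's formula and the Leibniz rule, the derivative $D^rF(W)[X_1,\dots,X_r]$ is an integral, against a complex measure of total variation at most $(2pT)^r$, of terms
\begin{equation}\label{term}
\Tr\widehat X_{\sigma(1)}Y_1\cdots\widehat X_{\sigma(r)}Y_r,\qquad Y_j=M_j\,\Xi^{p_j}M_j' .
\end{equation}
Here $\sigma$ is a permutation and $M_j,M_j'$ are contractions. Furthermore $\sum_jp_j=p-l$, where $l\le\min\{r,p\}$ is the number of differentiated factors. Neither the measure nor the $Y_j$ depend on the directions $X_j$. In particular $\norm{D^rF}\le d\,2^p(4kpT)^r$, so the Taylor series of $F$ converges absolutely everywhere.

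Choose $q_j:=(p-l)/p_j$ if $l<p$, and $q_1:=1$, $q_j:=\infty$ for $j>1$ if $l=p$. Since $x^{p-l}\le\epsilon^{-l}(x^p+\epsilon^p)$ for $x\ge0$, we have
\begin{equation}\label{schatten}
\prod_j\norm{Y_j}_{q_j}\le\Tr\abs\Xi^{p-l}\le\epsilon^{-r}F(W).
\end{equation}

We now interpolate. For $\theta\in[0,1]$ let $\xi_i$ be independent Bernoulli variables with mean $\theta$, and put
\[
\zeta_i:=\xi_iZ_i,\qquad W^\theta:=\sum_i\zeta_i+\sqrt{1-\theta}\,G .
\]
Thus $W^0=G$ and $W^1=W_0$. Let $Z_i'$ be independent copies of $Z_i$. We differentiate in the Bernoulli parameter and in the Gaussian variance. As $W_0$ and $G$ have the same covariance, for $0<\theta<1$ we get
\[
\frac{\dif}{\dif\theta}\E F(W^\theta)=\sum_i\E\Bigl[F(W^\theta-\zeta_i+Z_i')-F(W^\theta-\zeta_i)-\tfrac12D^2F(W^\theta)[Z_i',Z_i']\Bigr].
\]
Expanding at $W^\theta$, the difference of the first two terms in the bracket equals
\[
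\sum_{a\ge1,\ b\ge0}\frac{(-1)^b}{a!\,b!}D^{a+b}F(W^\theta)[\underbrace{Z_i',\dots,Z_i'}_{a},\underbrace{\zeta_i,\dots,\zeta_i}_{b}].
\]
The terms with $a=1$ vanish after averaging over $Z_i'$, and the term $(a,b)=(2,0)$ cancels. Only terms of order $r=a+b\ge3$ remain.

Condition on everything except the $Z_i'$. The matrices $Y_j$ in~\eqref{term} are then deterministic and do not depend on $i$. We have $\sum_i\E Z_i'^2=I$ and $\sum_i\zeta_i^2\le\sum_iZ_i^2$. So Lemma~\ref{holder} applies with $\rho=2kR$ and $s^2=4k^2\Sigma$, where $\Sigma:=1+\norm{\sum_iZ_i^2}$. Together with~\eqref{schatten} it gives
\[
\begin{split}
\abs*{\frac{\dif}{\dif\theta}\E F(W^\theta)}&\le\sum_{r\ge3}\frac{2^r}{r!}\Bigl(\frac{2pT}\epsilon\Bigr)^r(2kR)^{r-2}4k^2\,\E\bigl[\Sigma F(W^\theta)\bigr]\\
&\le CR(pT)^3\,\E\bigl[\Sigma F(W^\theta)\bigr].
\end{split}
\]

The matrix Chernoff bound~\cite{Tro} gives $\Prob(\Sigma\ge1+x)\le Ne^{-x/R^2}$ for $x\ge e^2$. Since $d\epsilon^p\le F\le2^{p+1}d$ and $R^{-2}=(\log N)^{14}$, the event $\{\Sigma>9\}$ contributes at most $d\epsilon^p$ to the last expectation. Hence $\E[\Sigma F]\le10\,\E F$. Finally, $R(pT)^3=\cO(1/\log N)$. So $\abs{\frac{\dif}{\dif\theta}\E F(W^\theta)}\le\E F(W^\theta)$ for large $N$, and Gronwall's lemma proves~\eqref{S2}.
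\end{proof}

\end{document}
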